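\documentclass[12pt,a4paper]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\dimo}{\noindent \emph{Proof. }}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathbb S^1\times\mathbb S^{d-1}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}

\title{COUNTING AND CLASSIFYING PL MANIFOLDS\\ OF LARGE G-DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it G-degree} of an edge-colored graph orders the $1/N$ expansion of colored tensor models, and PL manifolds have been classified through it only for its first few values. We describe what happens for large values, in every dimension $d\ge 3$.

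We prove that the graphs with $O(k)$ vertices and G-degree at most $\frac{d!}{2}k$ which represent closed orientable $d$-manifolds are $k!$ in number, up to exponential factors. Almost all of them represent a connected sum of $k-o(k)$ copies of $\HH$ with a manifold of gem-complexity $o(k)$. The second statement rests on a structure theorem: up to summands $\HH$, the gem-complexity of a manifold is linearly bounded by the gap between its normalized G-degree and its first Betti number.

In dimension three, we deduce the topological type of a uniformly random colored triangulation of a manifold with $n$ tetrahedra, up to a summand of size $o(n)$, and we show that spheres are superexponentially rare among manifolds. We also prove that there are $n^{n/10+o(n)}$ simplicial triangulations of closed 3-manifolds with $n$ tetrahedra.
\end{abstract}

\section{Introduction}\label{intro}

Closed PL $d$-manifolds can be encoded by $(d+1)$-colored graphs, called {\it gems}, which are dual to colored triangulations (see \cite{FGG}, or Section \ref{prelim}). Colored graphs are also the Feynman graphs of colored tensor models, where a graph $\G$ is weighted by a power of $1/N$ proportional to its {\it G-degree} $\omega_G(\G)$. The least G-degree of a gem of a manifold $M$ is a PL invariant $\mathcal D_G(M)$: see \cite{Gurau-book} and \cite{CCDG}. Two questions are therefore common to topology and physics. How many gems occur at a given order of the expansion? Which manifolds do they represent?

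The known answers concern the first orders. Casali and Cristofori \cite{CC} classify compact 4-manifolds up to G-degree $18$, and up to G-degree $24$ if the boundary is empty or connected. Apart from $\mathbb{CP}^2$, the closed manifolds in their list are the sphere and connected sums of sphere bundles over $\mathbb S^1$. They also show that, among closed 4-manifolds, these sums are the only ones whose regular genus equals the rank of the fundamental group (\cite[Theorem 4]{CC}; see also \cite{CM}). Gurau and Schaeffer \cite{GS} determine the structure of all colored graphs of fixed G-degree, without singling out manifolds.

Much less is known when the G-degree grows with the number $n$ of simplices. Gromov \cite{Gromov} asked whether the triangulations of a sphere are only exponentially many. Rivasseau \cite{Rivasseau} proved that spheres are rare among all colored graphs. Chapuy and Perarnau \cite{CP} proved that orientable 3-manifolds have $2^{O(n)}n^{n/6}$ colored triangulations, and obtained non-matching bounds for $d\ge4$. As far as we know, their upper bound is also the best one available for colored 3-spheres, and the topology of a uniformly random triangulated manifold has not been determined in any dimension $d\ge3$. The difficulty of this random model is discussed by Dunfield and Thurston in \cite{DT}.

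\medskip

The present paper answers the two questions asymptotically, in all dimensions. In Theorems \ref{thm.generic} and \ref{thm.gap}, manifolds are closed, connected and orientable, and $\beta_1$ is the first Betti number over $\mathbb Q$. We denote by $\mathcal M_d(m,k)$ the set of gems of $d$-manifolds with at most $m$ vertices and G-degree at most $\frac{d!}{2}k$, up to color-preserving isomorphism.

\begin{thm}\label{thm.generic}
Let $d\ge3$ and $A\ge 4d+2$. There are positive constants $c,C,B,\delta$, depending only on $d$ and $A$, such that for every integer $k\ge2$:
\begin{itemize}
\item[a.] $c^k\,k!\ \le\ \#\mathcal M_d(Ak,k)\ \le\ C^k\,k!$.
\item[b.] All the elements of $\mathcal M_d(Ak,k)$, except for a fraction at most $e^{-k}$, represent a manifold
$$\#_h(\HH)\ \#\ M', \qquad k-\frac{Bk}{\sqrt{\log k}}\le h\le k,$$
where $M'$ has a gem with at most $2+Bk/\sqrt{\log k}$ vertices.
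\item[c.] At most $C^k k^{(1-\delta)k}$ elements of $\mathcal M_d(Ak,k)$ represent manifolds with no summand $\HH$. In particular, this bound holds for the gems of $\mathbb S^d$.
\end{itemize}
\end{thm}

Statement (b) combines a counting argument with the following structure theorem, which is a stable form, for the G-degree and in arbitrary dimension, of the characterization of sums of sphere bundles recalled above.

\begin{thm}\label{thm.gap}
For each $d\ge3$ there is a constant $C$ with the following property. If $M$ is a $d$-manifold and
$$s=\frac{2}{d!}\,\mathcal D_G(M)-\beta_1(M),$$
then $s\ge 0$ and $M\cong\#_h(\HH)\,\#\,M'$, where $h\ge0$ and $M'$ has a gem with at most $2+Cs$ vertices.

Hence, up to summands $\HH$, only finitely many $d$-manifolds have a given value of $s$.
\end{thm}

In dimension three, the results can be stated in terms of the number of tetrahedra alone.

\begin{thm}\label{thm.dim3}
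\begin{itemize}
\item[a.] Choose uniformly at random a gem with $n$ vertices of a closed orientable 3-manifold. With probability tending to one as $n\to\infty$, it represents
$$\#_h(\mathbb S^1\times\mathbb S^2)\ \#\ M',\qquad h=\frac n6-o(n),$$
where $M'$ has a gem with $o(n)$ vertices. In particular, the manifold is reducible and its simplicial volume is $o(n)$.
\item[b.] At most $2^{O(n)}n^{5n/36}$ gems with $n$ vertices represent rational homology 3-spheres.
\item[c.] The number of simplicial complexes with $n$ tetrahedra which triangulate a closed connected 3-manifold is $n^{n/10+o(n)}$, up to isomorphism.
\end{itemize}
\end{thm}

Gromov's question is not settled here: statement (b) only shows that spheres form a superexponentially small fraction of the triangulated manifolds. A further consequence of Theorem \ref{thm.generic} is the exact factorial growth of the manifold part of the $1/N$ expansion (Remark \ref{rem.expansion}). We also bound the number of distinct manifolds of given G-degree (Corollary \ref{cor.census}).

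\medskip

In Section \ref{sec.layers} a gem is cut into spheres joined by tubes, and its regular genus turns out to be the number of tubes outside a spanning tree. The use of planar residues for enumeration is due to \cite{CP}, whose count in dimension three corresponds to the case $d=3$ of this decomposition. In Section \ref{sec.upper} we show that, if $\beta_1$ is small, many tubes are determined by the others. Section \ref{sec.lower} gives the lower bounds by counting coverings, as is done for hyperbolic manifolds in \cite{BGLM}. Section \ref{sec.classification} contains the proof of the structure theorem and the classification results; a finiteness theorem in a similar spirit, for the invariant $g_2$ of simplicial manifolds, is due to Swartz \cite{Swartz}. Simplicial triangulations are treated in Section \ref{sec.simplicial}, by means of an inequality from \cite{BDSS} and \cite{Murai}.

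\section{Preliminaries}\label{prelim}

We work in the PL category, with $d\ge3$. Until Section \ref{sec.simplicial}, manifolds are closed, connected and orientable. The letter $C$ denotes positive constants, depending only on $d$ unless otherwise stated, which may change from line to line.

\begin{defn}{\em
A {\it $(d+1)$-colored graph} is a loopless multigraph $\G$ whose edges are colored by $\Delta_d=\{0,\dots,d\}$, so that each vertex meets exactly one edge of each color. For $S\subset\Delta_d$, we write $\G_S$ for the spanning subgraph formed by the edges with colors in $S$. Its components are the {\it $S$-residues}, and $g_S$ is their number. The complement of $\{c\}$ in $\Delta_d$ is denoted by $\hat c$.}
\end{defn}

Take a $d$-simplex with vertices labeled by $\Delta_d$ for each vertex of $\G$, and for each $c$-colored edge glue the corresponding simplices along the faces opposite to the label $c$. If the resulting space is a manifold $M$, then $\G$ is a {\it gem} of $M$. In this case $\G$ is connected and bipartite, and we denote its order by $n=2p$. The {\it gem-complexity} of $M$ is the least value of $p-1$ among its gems.

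The following facts are standard (see \cite{FGG}).
\begin{itemize}
\item By attaching a disk to each bicolored cycle of $\G$, one obtains the 2-skeleton of the dual cell decomposition of $M$.
\item The $\hat c$-residues represent the links of the vertices labeled $c$.
\item Each residue with three colors, with disks attached to its bicolored cycles, is a 2-sphere. Therefore
\begin{equation}\label{eq.planar}
2g_{ijl}=g_{ij}+g_{jl}+g_{il}-p .
\end{equation}
\end{itemize}

\begin{defn}{\em
Let $\e=(\e_0,\dots,\e_d)$ be a cyclic order of $\Delta_d$. The {\it regular genus} $\rho_\e(\G)$ is defined by
\begin{equation}\label{eq.rho}
2-2\rho_\e(\G)=\sum_{j\in\mathbb Z_{d+1}}g_{\e_j\e_{j+1}}+(1-d)p .
\end{equation}
The {\it G-degree} $\omega_G(\G)$ is the sum of $\rho_\e(\G)$ over the $d!/2$ cyclic orders, taken up to reversal. If $\G$ is a gem of $M$, we set
$$\kappa(\G)=\frac{2}{d!}\,\omega_G(\G),\qquad \gap(\G)=\kappa(\G)-\beta_1(M).$$}
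\end{defn}

Thus $\kappa$ is the mean of the regular genera. Let $F=\sum_{i<j}g_{ij}$ be the number of bicolored cycles. Averaging \eqref{eq.rho} gives
\begin{equation}\label{eq.kappa}
d\,\kappa(\G)=d+\binom d2p-F .
\end{equation}
Since $F\ge\binom{d+1}2$, it follows that
\begin{equation}\label{eq.kappa-n}
\kappa(\G)\le\frac{d-1}{4}\,(n-2).
\end{equation}
For $d=3$ the vanishing of the Euler characteristic reads $F=n+\sum_c g_{\hat c}\ge n+4$, so that
\begin{equation}\label{eq.kappa3}
\kappa(\G)\le\frac{n-2}{6}\qquad(d=3).
\end{equation}

A gem is a {\it crystallization} if $\G_{\hat c}$ is connected for every $c$. Any other gem contains a 1-dipole, whose elimination removes two vertices and changes neither the manifold nor $\kappa$ (\cite{FGG}, \cite[Remark 3]{CC}). The {\it graph connected sum} of two gems represents the connected sum of the manifolds. The quantities $n-2$, $\kappa$ and $\gap$ are additive under this operation.

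\begin{defn}{\em
Two distinct edges of the same color $c$ form a {\it $\rho_h$-pair} if they lie on a common $\{c,i\}$-cycle for exactly $h$ colors $i\ne c$. To {\it switch} the pair means to replace it by the other two $c$-colored edges which have the same four endpoints and respect the bipartition. A crystallization is {\it rigid} if it has no $\rho_{d-1}$-pair and no $\rho_d$-pair.}
\end{defn}

Switching a $\rho_h$-pair splits $h$ bicolored cycles and merges $d-h$ pairs of cycles. Hence it increases $F$ by $2h-d$. Its topological effect was determined by Lins for $d=3$ and by Bandieri and Gagliardi in general (see also \cite[Section 4]{CC-tris}).

\begin{prop}[\cite{Lins}, \cite{BG}]\label{prop.switch}
Let $\G$ be a crystallization of $M$.
\begin{itemize}
\item[(a)] Switching a $\rho_{d-1}$-pair yields a gem of $M$.
\item[(b)] Switching a $\rho_d$-pair yields either a gem of a manifold $M_1$ with $M\cong M_1\#(\HH)$, or the disjoint union of gems of manifolds $M_1,M_2$ with $M\cong M_1\#M_2$.
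\end{itemize}
\end{prop}

Finally, we shall use Tutte's theorem \cite{Tutte} that the number of connected planar maps is at most exponential in the number of edges. The same is then true if vertices, edges and sides of edges carry labels from a fixed finite set.

\section{Combinatorial properties of gems: layers and tubes}\label{sec.layers}

Let $\G$ be a gem of $M$ and let $\e$ be a cyclic order. We rename the colors so that $\e=(0,1,\dots,d)$, and we set $\tau_c=\{0,c,c+1\}$ for $1\le c\le d-1$.

\begin{defn}{\em
The graph $\G^+$ consists of $d-1$ disjoint {\it layers} and of {\it vertical edges}. The $c$-th layer is a copy of $\G_{\tau_c}$. For $2\le c\le d-1$ and for each vertex of $\G$, a vertical edge joins its copies in layers $c-1$ and $c$.

A $\{0,c\}$-cycle of $\G$, with $2\le c\le d-1$, has a {\it lower copy} in layer $c-1$ and an {\it upper copy} in layer $c$. The vertical edges between these two copies form a {\it tube}.

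The {\it tube graph} $\mathcal T$ has a node for each component of each layer and an edge for each tube.}
\end{defn}

The graph $\G^+$ is connected and determines $\G$. A closed walk in $\G$ can be lifted to $\G^+$: each edge is traversed in a layer containing its color, and consecutive edges are connected through vertical edges. By projecting the lift, we obtain a class in $H_1(\mathcal T)$.

\begin{prop}\label{prop.tubes}
\begin{itemize}
\item[(a)] The first Betti number of $\mathcal T$ is $\rho_\e(\G)$.
\item[(b)] $H_1(M)$ is the quotient of $H_1(\mathcal T)$ by the classes of the $\{i,j\}$-cycles, where $\{i,j\}$ ranges over the $\binom{d-1}2$ pairs of colors contained in no $\tau_c$. Over $\mathbb Q$, these classes span a space of dimension $\rho_\e(\G)-\beta_1(M)$.
\item[(c)] If $\G_{\hat d}$ is connected, then $\beta_1(M)\le\rho_\e(\G)-\rho_\e(\G_{\hat d})$, where $\G_{\hat d}$ carries the induced cyclic order.
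\end{itemize}
\end{prop}

\dimo
Add equations \eqref{eq.planar} for $\tau_1,\dots,\tau_{d-1}$ and compare with \eqref{eq.rho}. The result is
$$2\sum_{c=1}^{d-1}g_{\tau_c}=2\sum_{c=2}^{d-1}g_{0c}+2-2\rho_\e(\G).$$
The two sums count the nodes and the edges of $\mathcal T$, so (a) follows.

Let $X$ be obtained from $\G$ by attaching disks to the bicolored cycles whose colors lie in some $\tau_c$. Each layer, with its disks, is a disjoint union of 2-spheres. The complex $X$ is formed by gluing consecutive layers along the closed disks bounded by the $\{0,c\}$-cycles, and for fixed $c$ these disks are embedded and pairwise disjoint. Replacing the gluings by mapping cylinders, we see that $X$ is homotopy equivalent to $\mathcal T$ with a 2-sphere attached at each node. Hence $H_1(X)\cong H_1(\mathcal T)$. The dual 2-skeleton of $M$ is obtained from $X$ by attaching disks to the remaining bicolored cycles, which proves (b).

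The first $d-2$ layers span a subgraph $\mathcal T'\subset\mathcal T$, which is the tube graph of $\G_{\hat d}$. Its first Betti number is $\rho_\e(\G_{\hat d})$, by the computation above. Every loop of $\mathcal T'$ comes from a closed walk in $\G_{\hat d}$. Such a walk lies in the open star of a vertex of the triangulation, so it is null-homotopic in $M$. Thus $H_1(\mathcal T')$ lies in the kernel of the surjection $H_1(\mathcal T)\to H_1(M)$, and (c) follows.
\qed

\begin{cor}\label{cor.gap}
For every gem $\G$ and every cyclic order $\e$,
$$0\le\rho_\e(\G)-\beta_1(M)\le\frac{d!}{2}\,\gap(\G).$$
If $\G$ is a crystallization, then moreover
\begin{equation}\label{eq.manycycles}
2F\ \ge\ \Big(\binom d2-1\Big)\,n-2(d+1)\,\gap(\G).
\end{equation}
\end{cor}

\dimo
The numbers $\rho_\e(\G)-\beta_1(M)$ are non-negative by Proposition \ref{prop.tubes}(b), and their sum is $\frac{d!}2\gap(\G)$.

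Any color can be taken as the last one of a cyclic order. So averaging Proposition \ref{prop.tubes}(c) gives $\kappa(\G_{\hat c})\le\gap(\G)$ for every $c$. By \eqref{eq.kappa} in dimension $d-1$, the graph $\G_{\hat c}$ has at least $\binom{d-1}2p-(d-1)\gap(\G)$ bicolored cycles. Each bicolored cycle of $\G$ belongs to $d-1$ of the $d+1$ graphs $\G_{\hat c}$. Since $\frac{(d+1)(d-2)}{2}=\binom d2-1$, summing over $c$ gives \eqref{eq.manycycles}.
\qed

\section{General bounds on the number of gems}\label{sec.upper}

Set $\lambda=(d-2)\binom{d-1}2$. Note that $\lambda=1$ when $d=3$.

\begin{prop}\label{prop.upper}
Let $k\ge1$, $m\ge2k$ and $0\le s\le k$ be real numbers. The number of gems in $\mathcal M_d(m,k)$ which represent manifolds with $\beta_1\le k-s$ is at most
$$C^m\,k^{\,k-s^2/(\lambda m)}.$$
\end{prop}

\dimo
Let $\G$ be such a gem, with $n\le m$ vertices and $\beta_1=b$. Choose $\e$ with $\rho=\rho_\e(\G)\le k$, and choose a spanning tree of $\mathcal T$. We call {\it extra} the $\rho$ tubes which are not in the tree. We shall encode $\G$ by data with at most $C^m$ possible values, together with a permutation of a certain number $q$ of objects.

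\smallskip
\noindent{\it Step 1: the planar part.}
Let $P$ be obtained from $\G^+$ by deleting the extra tubes. Each component of a layer is embedded in a sphere, and each tube of the tree lies on an annulus which replaces one face in each of two such spheres. The spheres are joined along a tree, so $P$ is a connected planar graph. It has $O(n)$ edges.

We label each vertex of $P$ by its layer, and each edge by its color or as vertical. For each extra tube, we choose one of its edges and mark both endpoints. A color-preserving isomorphism between two bicolored cycles is determined by the image of one vertex. Hence an extra tube is determined as soon as we know which upper copy is matched with its lower copy.

\smallskip
\noindent{\it Step 2: tubes determined by relations.}
Consider the cycles listed in Proposition \ref{prop.tubes}(b). Each of them lifts to a closed walk in $\G^+$ which uses at most $d-2$ vertical edges for each of its vertices. All these walks together have length $O(n)$ and use at most $\lambda n$ vertical edges.

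The algebraic numbers of crossings of these walks with the extra tubes form a matrix of rank $r=\rho-b$. By expanding a non-zero minor of order $r$, we find distinct walks $w_1,\dots,w_r$ and distinct extra tubes $t_1,\dots,t_r$ such that $w_i$ crosses $t_i$ algebraically a non-zero number of times. Let $\ell_i$ be the number of extra tubes met by $w_i$. Then $\sum_i\ell_i\le\lambda m$.

Given a linear order of the extra tubes, call $t_i$ {\it redundant} if it is the last of the tubes met by $w_i$. As in the Caro--Wei bound for independent sets (see \cite{AS}), we take the order at random. The expected number of redundant tubes is
$$\sum_{i=1}^r\frac1{\ell_i}\ \ge\ \frac{r^2}{\lambda m}.$$
Fix an order for which there are at least this many. The number $q$ of extra tubes which are not redundant satisfies
\begin{equation}\label{eq.q}
q\ \le\ \rho-\frac{(\rho-b)^2}{\lambda m}\ \le\ k-\frac{(k-b)^2}{\lambda m}\ \le\ k-\frac{s^2}{\lambda m}.
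\end{equation}
The second inequality holds because $x\mapsto x-(x-b)^2/(\lambda m)$ is increasing on $[b,k]$, as $2k\le m$.

Let $t_i$ be redundant. Since its algebraic crossing number with $w_i$ is not zero, two cyclically consecutive crossings have the same direction (they coincide if there is only one crossing). The portion of $w_i$ between them, reversed if necessary, is a walk $u_i$ from the lower copy of $t_i$ to its upper copy. It uses only edges of $P$ and extra tubes which precede $t_i$. The walk $u_i$ is determined by its initial vertex and by a word in the alphabet $\Delta_d\cup\{\text{up},\text{down}\}$.

\smallskip
\noindent{\it Step 3: the code.}
We record:
\begin{itemize}
\item the order $\e$ and the labeled planar graph $P$, with further labels indicating which marks belong to redundant tubes and which vertices are initial vertices of the walks $u_i$;
\item the words of the walks $u_i$, listed according to a fixed numbering of the vertices of this labeled graph;
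\item the matching between the lower and the upper copies of the $q$ non-redundant extra tubes.
\end{itemize}
The first item has at most $C^m$ values by Tutte's theorem. So does the second, since the words have total length $O(n)$. The third has at most $q!\le k^q$ values.

These data determine $\G^+$. Indeed, add to $P$ the non-redundant extra tubes. Then, as long as possible, follow an unused word which runs only along edges already present: it ends on the upper copy of the corresponding tube, which can therefore be added. The word of the first missing tube, in the order of Step 2, can always be followed. So the process stops only when all tubes have been restored, and the statement follows from \eqref{eq.q}.
\qed

\section{Representing connected sums of handles}\label{sec.lower}

The standard crystallization of $\HH$ has $2(d+1)$ vertices and $g_{ij}=d-1$ for all $i\ne j$, so that $\kappa=1$ (see \cite{FGG} and \cite{CCDG}). By graph connected sums, we obtain a gem $\Lambda_a$ of $\#_a(\HH)$ with $2da+2$ vertices and $\kappa(\Lambda_a)=a$.

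\begin{prop}\label{prop.lower}
Let $a\ge2$, $j\ge1$ and $n=j(2da+2)$. There are at least $(j!)^{a-1}/n$ non-isomorphic gems of $d$-manifolds with $n$ vertices and $\kappa=j(a-1)+1$.
\end{prop}

\dimo
The fundamental group of $\#_a(\HH)$ is free of rank $a$. It has at least $(j!)^{a-1}$ subgroups of index $j$: let the first generator act as a fixed $j$-cycle, let the others act by arbitrary permutations, and take the stabilizer of a fixed point.

Each subgroup gives a covering of the triangulation, hence a gem $\G$ covering $\Lambda_a$. Bicolored cycles bound disks, so they lift to cycles of the same length. Thus $p$ and $F$ are multiplied by $j$, and \eqref{eq.kappa} gives $\kappa(\G)-1=j(a-1)$.

A color-preserving covering map $\G\to\Lambda_a$ is determined by the image of one vertex. So the subgroup is determined by $\G$ and by the choice of a base vertex, and each isomorphism class arises from at most $n$ subgroups.
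\qed

\begin{cor}\label{cor.lower3}
For even $n$, at least $n^{n/6-o(n)}$ gems with $n$ vertices represent 3-manifolds.
\end{cor}

\dimo
A sharper bound is proved in \cite{CP}; the one stated also follows from Proposition \ref{prop.lower}. Fix $a$, take $j=\lfloor n/(6a+2)\rfloor$, and insert at most $3a$ triple edges (3-dipoles) in order to reach $n$ vertices. Each resulting gem comes from at most $n^{3a}$ coverings. So the number of gems is at least $n^{(\frac{a-1}{6a+2}-o(1))n}$, and $a$ is arbitrary.
\qed

\section{Classifying results}\label{sec.classification}

\subsection{Classifying with respect to the gap}

\begin{prop}\label{prop.rigid}
Every rigid crystallization $\G$ with $n>2$ vertices satisfies $n\le C\,\gap(\G)$.
\end{prop}

\dimo
The idea is to show that rigidity forces fewer bicolored cycles than \eqref{eq.manycycles} requires.

\smallskip
\noindent{\it Marked cycles.}
Give the vertices the signs $\pm1$ according to the bipartition. Let $a,b,i,j$ be four distinct colors. To each $\{i,j\}$-cycle we associate a vector indexed by the $\{a,b\}$-cycles, whose entries are the sums of the signs of the common vertices.

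Choose a cyclic order beginning with $(a,i,b,j)$. Then the $\{a,b\}$-cycles are the tubes between the first two layers. An $\{i,j\}$-cycle lifts to a walk which goes up at the vertices of one sign and down at the others. So its vector is its class in $H_1(\mathcal T)$, written in the basis of edges, up to sign. By Proposition \ref{prop.tubes}(b) and Corollary \ref{cor.gap}, these vectors span a space of dimension at most $\frac{d!}2\gap(\G)$.

Choose a maximal independent family among the vectors of the $\{i,j\}$-cycles of length at most six, and {\it mark} the $\{a,b\}$-cycles in their supports. Do this for all choices of $a,b,i,j$. The total number $\mu$ of marked cycles is at most $C\,\gap(\G)$, and the following property holds.

\begin{itemize}
\item[$(*)$] If a bicolored cycle of length at most six and an unmarked cycle have disjoint pairs of colors and share a vertex $x$, then they also share a vertex whose sign is opposite to that of $x$.
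\end{itemize}

For a vertex $x$, let $w_{ij}(x)=2/\ell$ if the $\{i,j\}$-cycle through $x$ is unmarked and has length $\ell$, and let $w_{ij}(x)=0$ if it is marked. Set $W(x)=\sum_{i<j}w_{ij}(x)$ and $W_0=\binom d2-1$. Then $\sum_xW(x)=2F-2\mu$, and \eqref{eq.manycycles} yields
\begin{equation}\label{eq.deficit}
\sum_x\big(W_0-W(x)\big)\ \le\ C\,\gap(\G).
\end{equation}

\smallskip
\noindent{\it Multiple edges.}
Suppose that two vertices $x,y$ are joined by exactly $u\ge2$ edges. Let $U$ be the set of their colors, and let $v=d+1-u$. Since $n>2$, we have $v\ge1$.

Let $c\notin U$. The $c$-colored edges at $x$ and $y$ are distinct, and they lie on a common $\{c,i\}$-cycle for each $i\in U$. By $(*)$, applied to a cycle of length two between $x$ and $y$, they also lie on a common $\{c,c'\}$-cycle whenever $c'\notin U$ and the $\{c,c'\}$-cycle through $x$ is unmarked. By rigidity, they share at most $d-2$ cycles.

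Hence, for each $c\notin U$, there are at least two colors $c'\notin U$ such that the $\{c,c'\}$-cycle through $x$ is marked. In particular $v\ge3$, and at least $v$ pairs of colors outside $U$ contribute zero to $W(x)$. Each of the $uv$ pairs with exactly one color in $U$ contributes at most $\frac12$. Since $\binom{d+1}2=W_0+u+v$, we obtain
$$W(x)\ \le\ \binom{d+1}2-\frac{uv}2-v\ =\ W_0-\frac{u(v-2)}{2}\ \le\ W_0-1.$$

\smallskip
\noindent{\it The case $d\ge4$.}
If $x$ meets no multiple edge, then $W(x)\le\frac12\binom{d+1}2$. For $d\ge5$ this is at most $W_0-\frac32$.

For $d=4$ it equals $W_0$, and equality would require all ten cycles through $x$ to be unmarked and of length four. By $(*)$, the $\{0,2\}$-cycle and the $\{1,3\}$-cycle through $x$ would then share a vertex of opposite sign. This vertex is adjacent to $x$ in both cycles, which gives a multiple edge. So $W(x)\le W_0-\frac16$.

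Thus $W(x)\le W_0-\frac16$ for every vertex, and the statement follows from \eqref{eq.deficit}.

\smallskip
\noindent{\it The case $d=3$.}
There are no multiple edges, since $u\ge2$ and $v\ge3$ are incompatible. Moreover, no edge of color $c\notin\{a,b\}$ joins two vertices of the same $\{a,b\}$-cycle: otherwise the $a$-colored edges at its endpoints would be distinct and would share both an $\{a,b\}$-cycle and an $\{a,c\}$-cycle.

Let $\{a,b,i,j\}=\Delta_3$. By $(*)$ and the previous remark, if the $\{a,b\}$-cycle through $x$ is unmarked, then the $\{i,j\}$-cycle through $x$ has length at least six. Therefore $w_{ab}(x)+w_{ij}(x)$ equals $\frac23$ if both cycles are unmarked hexagons, and is at most $\frac7{12}$ otherwise.

Call $x$ {\it flat} if the six cycles through it are unmarked hexagons. Then $W(x)=2=W_0$ if $x$ is flat, and $W(x)\le W_0-\frac1{12}$ if it is not. By \eqref{eq.deficit}, at most $C\,\gap(\G)$ vertices are not flat. Since $\G$ has bounded degree, it suffices to prove that every vertex lies within a universally bounded distance of a vertex which is not flat.

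Let $s_c$ be the involution of the vertex set defined by the $c$-colored edges. At a flat vertex $x$, two hexagons with complementary colors share a vertex of opposite sign, by $(*)$. This vertex is not adjacent to $x$ in either hexagon, so it is opposite to $x$ in both. Hence the relations
$$s_a^2=(s_as_b)^3=1,\qquad s_as_bs_a=s_is_js_i\qquad(\{a,b,i,j\}=\Delta_3)$$
hold at $x$. Let $G$ be the abstract group with this presentation. We claim that two of the generators coincide in $G$.

From $s_0s_1s_0=s_2s_3s_2$ and $s_0s_2s_0=s_1s_3s_1$ we get
$$s_2\,(s_0s_1s_0)\,s_2\ =\ s_3\ =\ s_1\,(s_0s_2s_0)\,s_1 .$$
Consider the two outer terms in the reflection group of a Euclidean equilateral triangle, with generators $s_0,s_1,s_2$. They are reflections, and their linear parts are those of $s_2$ and of $s_1$ respectively. So their axes are not parallel, and they meet at a vertex of the tiling. Hence the two reflections are simultaneously conjugate to two distinct reflections of one of the dihedral groups $\langle s_a,s_b\rangle$ of order six. Identifying two distinct reflections in this dihedral group forces $s_a=s_b$, and the claim follows.

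Write $s_as_b$, once and for all, as a product of conjugates of the defining relators. If all the vertices within a suitable universal distance of $x$ were flat, this expression would give $s_a(x)=s_b(x)$. This is impossible, since there are no multiple edges.
\qed

\begin{prop}\label{prop.core}
Let $\G$ be a gem of $M$. There are an integer $h\ge0$ and a gem $\G'$ of a manifold $M'$, with $n'$ vertices, such that $M\cong\#_h(\HH)\,\#\,M'$ and
$$\kappa(\G')\le\kappa(\G),\qquad \gap(\G')\le\gap(\G),\qquad n'-2\le C\,\gap(\G').$$
Moreover, $\beta_1(M')\le C\,\gap(\G')$.
\end{prop}

\dimo
The last inequality follows from the previous one, since $\beta_1(M')\le\kappa(\G')\le\frac{d-1}4(n'-2)$ by Corollary \ref{cor.gap} and \eqref{eq.kappa-n}.

For the others, we use the constant of Proposition \ref{prop.rigid} and argue by induction on $n$ and, for fixed $n$, by descending induction on $F$. If $n=2$, or if $\G$ is a rigid crystallization, take $\G'=\G$. If $\G$ is not a crystallization, eliminate a 1-dipole. Otherwise, switch a $\rho_{d-1}$-pair or a $\rho_d$-pair. By Proposition \ref{prop.switch} and \eqref{eq.kappa}, there are three cases.
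\begin{itemize}
\item For a $\rho_{d-1}$-pair, the manifold is unchanged, $F$ increases and $\kappa$ decreases.
\item For a $\rho_d$-pair which does not disconnect the graph, a summand $\HH$ is removed and $F$ increases by $d$. Both $\kappa$ and $\beta_1$ decrease by one, so the gap is unchanged.
\item For a $\rho_d$-pair which disconnects the graph, we obtain two gems $\G_1,\G_2$ with fewer vertices. They satisfy $\kappa(\G_1)+\kappa(\G_2)=\kappa(\G)$ and $\gap(\G_1)+\gap(\G_2)=\gap(\G)$.
\end{itemize}
In the first two cases we apply the inductive hypothesis to the new gem. In the third case we apply it to $\G_1$ and $\G_2$, and we take the graph connected sum of $\G_1'$ and $\G_2'$, with the appropriate orientations.
\qed

\dimo (Theorem \ref{thm.gap})
Let $\G$ be a gem which realizes $\mathcal D_G(M)$. Then $s=\gap(\G)\ge0$, and the decomposition is given by Proposition \ref{prop.core}. Finiteness holds because there are finitely many gems of each order.
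\qed

\subsection{Classifying almost all gems}

\dimo (Theorem \ref{thm.generic})
In this proof, constants may depend on $A$ too.

The upper bound in (a) is Proposition \ref{prop.upper} with $s=0$, since $k^k\le e^kk!$. The lower bound is Proposition \ref{prop.lower} with $a=2$ and $j=k-1$: the gems so obtained have $\kappa=k$ and $(4d+2)(k-1)\le Ak$ vertices.

To prove (b), let $s=B_0k/\sqrt{\log k}$. If $s\ge k$, no gem has $\beta_1<k-s$. If $s<k$, then Proposition \ref{prop.upper} and statement (a) show that the fraction of gems with $\beta_1<k-s$ is at most
$$C^k\,k^{-s^2/(\lambda Ak)}=C^ke^{-B_0^2k/(\lambda A)}.$$
This is at most $e^{-k}$ if $B_0$ is large enough. Every other gem has $k-s\le\beta_1\le\kappa\le k$, so its gap is at most $s$. Proposition \ref{prop.core} provides a decomposition in which $M'$ has a gem with at most $2+Cs$ vertices, and $h=\beta_1(M)-\beta_1(M')$ lies between $k-s-Cs$ and $k$.

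To prove (c), note that the gem $\G'$ of Proposition \ref{prop.core} satisfies $\beta_1(M')\le C\,\gap(\G')\le C\,(k-\beta_1(M'))$. Hence
\begin{equation}\label{eq.betacore}
\beta_1(M')\le(1-\eta)k
\end{equation}
for a constant $\eta>0$ depending only on $d$. If $M$ has no summand $\HH$, then $M\cong M'$. So Proposition \ref{prop.upper} applies with $s=\eta k$, and gives (c) with $\delta=\eta^2/(\lambda A)$.
\qed

Theorem \ref{thm.generic} counts gems. The distinct manifolds are superexponentially fewer.

\begin{cor}\label{cor.census}
For each $d\ge3$ there is $\delta>0$ such that, for every $k\ge1$, at most $C^kk^{(1-\delta)k}$ manifolds of dimension $d$ satisfy $\mathcal D_G(M)\le\frac{d!}2k$.
\end{cor}

\dimo
Such a manifold is determined by the integer $h\le k$ and the gem $\G'$ of Proposition \ref{prop.core}. This gem belongs to $\mathcal M_d(Ck,k)$ and satisfies \eqref{eq.betacore}. So Proposition \ref{prop.upper} applies.
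\qed

\begin{rem}\label{rem.expansion}{\em
In the free energy of the colored tensor model, a graph $\G$ contributes, up to symmetry factors and an overall normalization, the term $t^nN^{-d\kappa(\G)}$, where $t$ is the coupling constant (\cite{Gurau-book}). For an integer $k\ge2$, let $Z_k(t)$ be the sum of $t^n$ over the gems with $\kappa=k$. This is the contribution of manifolds to the coefficient of $N^{-dk}$.

By the encoding of Section \ref{sec.upper}, at most $C^nk!$ of these gems have $n$ vertices. Together with Proposition \ref{prop.lower}, this gives, for each sufficiently small $t>0$,
$$c(t)^k\,k!\ \le\ Z_k(t)\ \le\ C(t)^k\,k!$$
with positive constants $c(t),C(t)$. Thus the manifold part of the $1/N$ expansion diverges, and its coefficient of order $dk$ grows exactly like $k!$, up to exponential factors.}
\end{rem}

\dimo (Theorem \ref{thm.dim3}, statements (a) and (b))
By \eqref{eq.kappa3}, every gem of a 3-manifold with $n$ vertices belongs to $\mathcal M_3(n,n/6)$. Since $\lambda=1$, Proposition \ref{prop.upper} shows that for $0\le\eta\le\frac16$ at most
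$$C^n\,n^{(1/6-\eta^2)n}$$
of these gems have $\beta_1\le(\frac16-\eta)n$. The case $\eta=\frac16$ is statement (b).

For each fixed $\eta>0$, these gems form a vanishing fraction of the total, by Corollary \ref{cor.lower3}. All the other gems have gap at most $\eta n$. For them, Proposition \ref{prop.core} gives a decomposition with $(\frac16-C\eta)n\le h\le\frac n6$, in which $M'$ has a gem with at most $2+C\eta n$ vertices. Statement (a) follows by letting $\eta$ tend to zero slowly. The simplicial volume of $M$ equals that of $M'$, which is bounded by the number of tetrahedra of any triangulation of $M'$.
\qed

\section{Simplicial triangulations in dimension 3}\label{sec.simplicial}

In this section manifolds may be non-orientable. Let $K$ be a simplicial triangulation of a closed connected 3-manifold, with $n$ tetrahedra, $f_0$ vertices and $f_1=n+f_0$ edges.

Fix a linear order of the vertices. The {\it lower link} of a vertex $v$ is the subcomplex of its link induced by the vertices which precede $v$. Let $\mu_0$ be the number of vertices whose lower link is empty, and let $\mu_1$ be the sum, over the other vertices, of the number of components of the lower link minus one. We need the following inequality.

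\begin{prop}[\cite{BDSS}, \cite{Murai}; see also \cite{MN}]\label{prop.mu}
The mean of $\mu_1-\mu_0+1$ over all orders of the vertices of $K$ is at most $\frac1{10}(f_1-4f_0+10)$.
\end{prop}

Since $f_0\ge5$, there is an order for which $q=\mu_1-\mu_0+1$ is at most $n/10$.

\medskip

\dimo (Theorem \ref{thm.dim3}, statement (c))

\smallskip
\noindent{\it Upper bound.}
For each vertex $v$, let $L_v$ be the cubic planar map dual to the link of $v$. Its nodes are the tetrahedra containing $v$. An edge $uv$ of $K$ determines a face of $L_u$, a face of $L_v$ and an isomorphism between their boundaries; we call this datum the {\it tube} of $uv$. The maps $L_v$ and all the tubes determine $K$.

If $uvw$ is a triangle of $K$, then the tubes of $uv$ and $uw$ determine the tube of $vw$. Indeed, the triangle corresponds to an edge of $L_u$ which separates the faces of $uv$ and $uw$. The two known tubes carry this edge, with its endpoints, to an edge of $L_v$ and to an edge of $L_w$. The faces on the other sides of these two edges are the faces of $vw$.

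Fix an order with $q\le n/10$. For each vertex $v$ and each component of its lower link, select one edge from $v$ to that component. By induction along the order, the tubes of the selected edges determine all the tubes through the triangle rule. In particular the selected edges form a connected spanning subgraph, because the rule never joins different components. There are $f_0-\mu_0+\mu_1$ selected edges, so exactly $q$ of them lie outside a spanning tree of this subgraph.

The maps $L_v$, joined by the tubes of the tree, form a connected planar map with $O(n)$ edges. For each of the other $q$ tubes, we mark a pair of corresponding directed edges on the sides of its two faces. Then $K$ is determined by a labeled planar map and by a perfect matching of $2q$ marks. So there are at most $C^nn^{n/10}$ triangulations.

\smallskip
\noindent{\it Lower bound.}
We use coverings of boundaries of stacked handlebodies, which are the extremal manifolds of Walkup's lower bound theorem \cite{Walkup}.

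Fix $a\ge2$ and take $a$ pentagons, each with its edges colored $0,1,2,3,4$ in cyclic order. Identify the node between colors $2$ and $3$ of each pentagon with the node between colors $0$ and $1$ of the next one. The resulting graph $D$ has $4a+1$ nodes and $5a$ edges. Its coloring is proper, and deleting any one color leaves a tree.

Take a 4-simplex with vertices labeled $0,\dots,4$ for each node of $D$, and glue the faces opposite to the label $c$ along each $c$-colored edge. The simplices around any vertex are glued along a tree, so its link is a ball, and every face of codimension at least two lies in the boundary. Hence we obtain a 4-dimensional handlebody with $a$ one-handles. Its boundary $K_0$ has free fundamental group of rank $a$, and consists of $5(4a+1)-10a=10a+5$ tetrahedra.

The complex $K_0$ is not simplicial, but its universal covering is a locally finite simplicial complex: it is the boundary of a union of 4-simplices glued along a tree. Free groups are residually finite. So there is a subgroup of finite index $i$ whose non-trivial elements move every vertex to distance at least three. The corresponding covering $K_1$ is simplicial, has $i(10a+5)$ tetrahedra, and has free fundamental group of rank $i(a-1)+1$.

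As in Proposition \ref{prop.lower}, this group has at least $(j!)^{i(a-1)}$ subgroups of index $j$. They give simplicial coverings with $n=ji(10a+5)$ tetrahedra. Each isomorphism class arises at most $24n$ times, since a covering map is determined by the image of one tetrahedron with ordered vertices. We thus obtain
$$n^{\left(\frac{a-1}{10a+5}-o(1)\right)n}$$
triangulations for these values of $n$.

All sufficiently large values of $n$ are reached by a bounded number of connected sums with the boundary of the 4-simplex and with the join of two 3-cycles. These operations add $3$ and $7$ tetrahedra respectively, and they change the count only by a polynomial factor. Since $a$ is arbitrary, the proof is complete.
\qed

\end{document}
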